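\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[centering,totalwidth=410pt,totalheight=630pt]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[british]{babel}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\thg}{{\mathord{\text{--}}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\R}{\mathcal R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\UU}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\Fr}{\mathsf F}
\newcommand{\Set}{\cat{Set}}
\newcommand{\Psh}{\cat{Psh}}
\newcommand{\Sh}{\cat{Sh}}
\newcommand{\Gl}{\cat{Gl}}
\newcommand{\Fam}{\cat{Fam}}
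\newcommand{\TG}{\cat{TGph}}
\DeclareMathOperator{\colim}{colim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}

\begin{document}
\title{A universal embedding theorem for tangent categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garner proved that each small tangent category embeds fully into a
representable tangent category built from it. We show that the target
can be chosen once and for all, and that smallness can be greatly
relaxed. There is a locally small, complete and cocomplete
representable tangent category into which a locally small tangent
category embeds fully if and only if it has a faithful,
tangent-limit-preserving functor to some locally small category with
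finite limits. Some hypothesis is necessary: we construct a locally
small tangent category which embeds into no locally small
representable one. For small tangent categories we also give an
explicit, locally finitely presentable universal target.
\end{abstract}
\maketitle

\section{Introduction}
A \emph{tangent category}, in the sense of Rosick\'y~\cite{Ros} and of
Cockett and Cruttwell~\cite{CC}, is a category with an endofunctor $T$
that behaves like the tangent bundle functor on manifolds or schemes.
It is \emph{representable} when it is cartesian closed and its tangent
structure comes from exponentiation by an infinitesimal object, as
happens in synthetic differential geometry. Garner~\cite{Gar} related
the two notions by showing that every small tangent category $\C$
embeds fully into a representable one, namely a category
$[\C^\op,\E]$ of enriched presheaves. The later work known to us, for
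instance~\cite{Mac,AB}, quotes the theorem in this form.

Two questions are left open by this. First, the target depends on
$\C$: is there one representable tangent category that serves for all?
Second, many of the main examples, such as schemes, are not small. One
can apply Garner's theorem to them in a larger universe, but this
gives up local smallness. Does every locally small tangent category
embed into a locally small representable one?

We answer both questions. Our main result, Theorem~\ref{thm:main},
provides a single locally small, complete and cocomplete representable
tangent category $\UU$, and says exactly what embeds fully into it:
those locally small tangent categories which have a faithful
\emph{ordinary} functor, preserving tangent limits, to a locally small
category with finite limits. These include all small tangent
categories, all those with a small generating set, and all those with
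finite limits. No other locally small, finitely complete target
receives more of them. The second question, taken without any
hypothesis, has a negative answer (Theorem~\ref{thm:counter}), even if
we ask only for a faithful functor and assume finite products and
negatives. Finally, small tangent categories all embed fully into one
explicit, locally finitely presentable representable tangent category
(Theorem~\ref{thm:graphs}); its objects are graphs in which the target
of an edge is a tangent vector.

Presheaves on a large category have large hom-sets, and small
presheaves need not form a cartesian closed category (see~\cite{AR2}).
So we build $\UU$ as a colimit of small pieces, and the work lies in
showing that its hom-sets do not grow along the way. Two older ideas
are used. One is Trnkov\'a's construction, by
amalgamation~\cite{Trn1}, of a universal category with finite
limits~\cite{Trn2}. The other is Lafont's gluing proof~\cite{Laf} that
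freely adjoining exponentials to a category is conservative. We adapt
both to categories with an infinitesimal object, and make the second
relative to a subcategory; the same Kan extension
(Lemma~\ref{lem:kan}) is the key to each. Cartesian closed extensions
of large concrete categories were studied by Ad\'amek and
Koubek~\cite{AK}. Our result on graphs is a tangent analogue of the
universality of ordinary graphs, which goes back to Hedrl\'in and
Pultr; see~\cite{PT} and~\cite[Theorem~2.65]{AR}.

We note two limitations. Our embeddings into $\UU$ are shown to
preserve suitable finite limits, whereas the Yoneda embedding
preserves infinite ones too. And our characterisation concerns
finitely complete targets: we do not characterise what embeds into a
locally small representable tangent category lacking equalisers.

The paper is arranged as follows. Section~\ref{sec:back} fixes
conventions and recalls what we need from~\cite{Leu,Gar}.
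Section~\ref{sec:D} places tangent categories inside finitely complete
categories with an infinitesimal object, and Section~\ref{sec:amal}
constructs a universal such category. Section~\ref{sec:free} adjoins
exponentials, limits and colimits, and Section~\ref{sec:main} deduces
the embedding theorem. Section~\ref{sec:counter} gives the
counterexample, and Section~\ref{sec:graphs} the explicit target.

\section{Background}\label{sec:back}
We fix an inaccessible cardinal $\kappa$, and call a set \emph{small}
if it has fewer than $\kappa$ elements. A category is
\emph{legitimate} if it has small hom-sets and at most $\kappa$
objects. This is the usual notion of a locally small category with a
class of objects, and is what ``locally small'' meant above. Some
auxiliary categories will be larger. We write
$y\colon\K\to\Psh(\K)$ for the Yoneda embedding.

Tangent categories and tangent functors are as
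in~\cite[Section~2]{Gar}. The \emph{tangent limits} of a tangent
category are the fibre powers $T_nX$ of $p\colon TX\to X$ and the
equalisers $T_2X\to T^2X\rightrightarrows TX$ expressing universality
of the vertical lift. They are finite and connected. Tangent functors
preserve them, and commute with $T$ up to isomorphism. A \emph{full
embedding} is a fully faithful tangent functor.

Let $\W$ be the category of finite formal tensor products of the rigs
\[
 W_n=\NN[x_1,\dots,x_n]/(x_ix_j)_{1\leqslant i\leqslant j\leqslant n}
\]
and rig homomorphisms, and put $W=W_1$. In $\W$, the tensor product is
the coproduct and $\NN$ is a zero object. It is a tangent category
with $T_n=W_n\otimes(\thg)$. By symmetry, tensoring with a fixed
object takes tangent limits to tangent limits, up to isomorphism. The
next result is~\cite[Theorem~9]{Gar}, which extends a theorem of
Leung~\cite{Leu}.

\begin{Thm}[Leung, Garner]\label{thm:act}
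The $2$-category of tangent categories is equivalent to the
$2$-category of categories $\C$ with an action
$\ast\colon\W\times\C\to\C$ for which each $(\thg)\ast X$ sends
tangent limits to limits, and of functors preserving the action up to
coherent isomorphism. Under this equivalence, $T_n=W_n\ast(\thg)$.
\end{Thm}

We use this freely, and suppress the coherence isomorphisms. The
tangent limits of $\C$ are the images of those of $\W$ under the
functors $(\thg)\ast X$; so each $V\ast(\thg)$ takes tangent limits to
tangent limits, up to isomorphism.

\begin{Defn}\label{def:rep}
A tangent category $\K$ is \emph{representable} if it is cartesian
closed and its action is isomorphic to the action $V\ast X=X^{D_V}$
induced by a finite-product-preserving functor $D\colon\W^\op\to\K$.
\end{Defn}

Thus each $T_n$ is an exponential, as in~\cite[Definition~3]{Gar}. We
have also made explicit that the structure maps are induced by maps
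between the representing objects, as they are for the infinitesimal
objects of~\cite[Section~5]{CC}. This is used in
Section~\ref{sec:counter}. Writing $\E$ for the category of functors
$\W\to\Set$ that preserve tangent limits, the result we wish to
improve is~\cite[Theorem~24]{Gar}:

\begin{Thm}[Garner]
Each small tangent category $\C$ has a full embedding into the
representable tangent category $[\C^\op,\E]$ of $\E$-enriched
presheaves on $\C$.
\end{Thm}

For any functor $m$ with domain $\W$, we define its \emph{shift} to be
$V\ast m=m(\thg\otimes V)$. The forgetful functor $V/\W\to\W$ has left
adjoint $(\thg)\otimes V$. So for parallel functors $m',m$ there is a
bijection
\begin{equation}\label{eq:shift}
 \{\text{natural families }(k_\varphi\colon m'A\to mA)_{\varphi\colon V\to A}\}
 \;\cong\;\mathrm{Nat}(m',V\ast m).
\end{equation}
In particular, $V\ast m$ is the exponential of $m$ by $\W(V,\thg)$ in
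$[\W,\Set]$.

\section{Tangent categories as subcategories of $D$-categories}\label{sec:D}
Our first step is to adjoin the objects $D_V$, without yet asking for
cartesian closure.

\begin{Defn}
Let $\K$ have finite limits, and let $D\colon\W^\op\to\K$ preserve
finite products and have exponentiable values. Call $Y\in\K$
\emph{linear} if $V\mapsto Y^{D_V}$ sends tangent limits to limits,
and call $\K$ a \emph{$D$-category} if each $D_V$ is linear. A
\emph{$D$-functor} is a functor $H$ between $D$-categories which
satisfies $HD=D$ and preserves finite limits and exponentials by each
$D_V$. A \emph{$D$-subcategory} is a full subcategory whose inclusion
is a $D$-functor.
\end{Defn}

A functor preserving finite limits and exponentials by the $D_V$ also
preserves linear objects. So when we transport $D$ along such a
functor, the linearity axiom need not be checked again.

\begin{Lemma}\label{lem:lin}
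The linear objects of a $D$-category $\K$ form a tangent category
$\K_\lin$, closed in $\K$ under limits, with $V\ast Y=Y^{D_V}$. It is
representable if $\K$ is cartesian closed. Each $D$-functor restricts
to a tangent functor.
\end{Lemma}
\begin{proof}
Exponentiation functors preserve limits and commute with one another.
So $\K_\lin$ is closed under limits, and under $(\thg)^X$ for each
exponentiable $X$. The rest follows from Theorem~\ref{thm:act}.
\end{proof}

For example, $[\W,\Set]$ is a $D$-category with $D_V=\W(V,\thg)$. We
fix a small $D$-subcategory $\A_0$ of it, by closing the $D_V$ under
chosen finite limits and shifts.

\begin{Prop}\label{prop:D}
Let $\C$ be a legitimate tangent category, let $\LL$ be locally small
with finite limits, and let $G\colon\C\to\LL$ be faithful and preserve
tangent limits. There is a legitimate $D$-category $\K$, having $\A_0$
as a $D$-subcategory, and a full embedding $\C\to\K_\lin$. This
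preserves each finite limit that is preserved by all the functors
$V\ast(\thg)$ and $G(V\ast\thg)$.
\end{Prop}
\begin{proof}
We first find a faithful functor. The category $\Fam(\LL)$ of small
families of objects of $\LL$ is locally small and finitely complete.
The inclusion of $\LL$, and the functor
$\Delta\colon\Set\to\Fam(\LL)$ given by $\Delta S=(1)_{s\in S}$, are
fully faithful and preserve finite limits. Moreover $\Delta S\times Z$
is the $S$-fold coproduct of $Z$. By~\eqref{eq:shift}, therefore,
$\M=[\W,\Fam(\LL)]$ is a locally small $D$-category, with
$D_V=\Delta\W(V,\thg)$ and $m^{D_V}=V\ast m$, and $\Delta$ induces a
fully faithful $D$-functor $[\W,\Set]\to\M$. Define
\[
 F\colon\C\to\M,\qquad FX=G(\thg\ast X).
\]
Then $F$ is faithful and $F(V\ast X)=(FX)^{D_V}$. Each $Fc$ takes its
values in one-element families, so that
$\M(Fc,\Delta S)\cong\lim S\cong S(\NN)$ for $S\in[\W,\Set]$. Taking
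$S=A\ast\W(V,\thg)$ shows that every map $Fc\times D_A\to D_V$ has the
form
\begin{equation}\label{eq:const}
 Fc\times D_A\xrightarrow{\ \pi\ }D_A\xrightarrow{\ D_\varphi\ }D_V
 \qquad\text{for some }\varphi\colon V\to A.
\end{equation}

To make $F$ full, we borrow the device of plots from diffeology. An
object of $\M'$ is an $m\in\M$ together with, for all $c\in\C$ and
$A\in\W$, a set of maps $Fc\times D_A\to m$ called \emph{plots}, closed
under precomposition with the maps $1\times D_\psi$. Morphisms are the
maps of $\M$ that preserve plots, so $\M'$ is locally small. Finite
limits are formed in $\M$, a plot being a map whose components are
plots. We give $D_V$ all possible plots, and declare
$Fc\times D_A\to m^{D_V}$ to be a plot when its transpose
$Fc\times D_{A\otimes V}\to m$ is one.

This defines an exponential in $\M'$. Indeed, the transpose of
$f\colon m'\times D_V\to m$ preserves plots just when $f(q\times D_V)$
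is a plot for each plot $q$ of $m'$. This holds if $f$ preserves
plots, because $q\times D_V$ is a plot. Conversely,
by~\eqref{eq:const} each plot of $m'\times D_V$ has the form
$(q,D_\varphi\pi)$, and so is the restriction of $q\times D_V$ along
$1\times D_\psi$, where $\psi=[1,\varphi]\colon A\otimes V\to A$.
Thus $\M'$ is a $D$-category, and equipping objects with all plots is
a fully faithful $D$-functor $\M\to\M'$. We use it to regard $\A_0$ as
a $D$-subcategory of $\M'$.

Now lift $F$ to $F'\colon\C\to\M'$, taking as plots of $FX$ the
transposes of the maps $Fk$ with $k\colon c\to A\ast X$. We still have
$F'(V\ast X)=(F'X)^{D_V}$. The identity of $FX$ is a plot, so each
plot-preserving map $FX\to FY$ is of the form $Fk$; hence $F'$ is
fully faithful. Let $X=\lim X_i$ be a finite limit as in the
statement. It is preserved by $F$. If a map $Fc\to F(A\ast X)$ has
components $Fk_i$, then the $k_i$ form a cone, since $F$ is faithful,
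and the map is $Fk$ for the induced $k\colon c\to A\ast X$. So $F'$
preserves this limit. This applies to tangent limits, whence each
$F'X$ is linear.

Finally, let $\K$ be the closure of $\A_0$ and the image of $F'$ under
chosen finite limits and exponentials by the $D_V$. It has at most
$\kappa$ objects.
\end{proof}

\section{A universal $D$-category}\label{sec:amal}
We next find one $D$-category containing all those of
Proposition~\ref{prop:D}. The following lemma is the reason for having
adjoined both finite limits and the $D_V$.

\begin{Lemma}\label{lem:kan}
Let $I\colon\A\to\B$ and $H\colon\A\to\K$ be $D$-functors between
small $D$-categories, with $I$ fully faithful. The functor
$\Phi\colon\B\to\Psh(\K)$ given by
\[
 \Phi(b)(X)=\textstyle\int^{a\in\A}\K(X,Ha)\times\B(Ia,b)
\]
satisfies $\Phi I\cong yH$, and preserves finite limits and
exponentials by the $D_V$.
\end{Lemma}
\begin{proof}
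The first claim is the Yoneda lemma. The set $\Phi(b)(X)$ is the
colimit of the sets $\B(Ia,b)$ over $(X\downarrow H)^\op$. This is
filtered, because $X\downarrow H$ has finite limits; so $\Phi$
preserves finite limits. Now write $D$ for $D_V$, and denote
transposition by a bar. The comparison
$\Phi(b^D)(X)\to\Phi(b)(X\times D)$ is
\[
 [\,x\colon X\to Ha,\ g\colon Ia\to b^D\,]\ \mapsto\
 [\,x\times D,\ \bar g\colon I(a\times D)\to b\,].
\]
In the other direction we have the well-defined map
\[
 [\,x\colon X\times D\to Ha,\ g\colon Ia\to b\,]\ \mapsto\
 [\,\bar x\colon X\to H(a^D),\ g^D\,].
\]
The two composites are identities, by the coend relations for the unit
$a\to(a\times D)^D$ and the counit $a^D\times D\to a$ respectively.
\end{proof}

An \emph{extension problem} for a small $D$-category $\K$ consists of
a small $D$-category $\B$, a $D$-subcategory $\A\subseteq\B$, and a
fully faithful $D$-functor $H\colon\A\to\K$.

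\begin{Lemma}\label{lem:amal}
Given such a problem, $\K$ is a $D$-subcategory of a small
$D$-category $\K'$ for which $H$ extends to a fully faithful
$D$-functor $\B\to\K'$.
\end{Lemma}
\begin{proof}
Form the amalgam $\PP$ of $\B$ and $\K$ over $\A$ (cf.~\cite{Trn1}).
It contains $\B$ and $\K$ as disjoint full subcategories, and its
other hom-sets are
\[
 \PP(X,b)=\textstyle\int^a\K(X,Ha)\times\B(a,b),\qquad
 \PP(b,X)=\int^a\B(b,a)\times\K(Ha,X).
\]
Their elements are formal composites through an isomorphism
$Ha\cong a$. If a composite crosses from one side to the other and
back, its middle part is a map $a\to a'$ in $\B$ or $Ha\to Ha'$ in
$\K$. This comes from a unique map of $\A$, which we transfer to the
original side. That defines composition in $\PP$.

Apply Lemma~\ref{lem:kan} to the two functors out of $\A$, in both
orders. It shows, first, that $\B\to\Psh(\PP)$ and $\K\to\Psh(\PP)$
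preserve finite limits. Hence, for $Y,Z\in\PP$, the value at $Z$ of
the comparison $y(Y^{D_V})\to(yY)^{yD_V}$ is the map
$\PP(Z,Y^{D_V})\to\PP(Z\times D_V,Y)$, where each product and
exponential is formed on its own side. This is invertible: trivially
if $Y$ and $Z$ lie on the same side, and by Lemma~\ref{lem:kan}
otherwise.

Give $\Psh(\PP)$ the functor $D$ coming from $\K$, and let $\K'$ be a
small $D$-subcategory containing $\PP$. The restriction of $\B\to\K'$
to $\A$ is isomorphic to $H$. Replacing $\B\to\K'$ by an isomorphic
functor makes it equal to $H$, and so makes $\B\to\K'$ a $D$-functor.
\end{proof}

We can now argue as Trnkov\'a does in~\cite{Trn2}.

\begin{Prop}\label{prop:univ}
There is a $D$-category $\V$, the union of a chain
$(\V_\alpha)_{\alpha<\kappa}$ of small $D$-subcategories, which
receives a fully faithful $D$-functor from every legitimate
$D$-category having $\A_0$ as a $D$-subcategory.
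\end{Prop}
\begin{proof}
We may take all our small categories to be sets of rank less than
$\kappa$, and identify functors with their graphs. List the sets of
rank less than $\kappa$ in a sequence of length $\kappa$ in which each
occurs cofinally often. Put $\V_0=\A_0$, and take unions at limit
stages. If entry $\alpha$ of the list is an extension problem for
$\V_\alpha$, obtain $\V_{\alpha+1}$ from Lemma~\ref{lem:amal};
otherwise put $\V_{\alpha+1}=\V_\alpha$. Then every extension problem
for any $\V_\alpha$ has a solution in the union $\V$.

Let $\K$ be as in the statement. Up to isomorphism, its objects and
maps have rank less than $\kappa$. Write it as the union of a
continuous chain $(\K_\alpha)_{\alpha<\kappa}$ of small
$D$-subcategories with $\K_0=\A_0$. We define compatible fully
faithful $D$-functors $\K_\alpha\to\V$ by recursion, starting from the
inclusion and taking unions at limits. At a successor, the given
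functor lands in some $\V_\beta$, as $\kappa$ is regular, and so
extends to $\K_{\alpha+1}$. The union of these functors is the one
required.
\end{proof}

\section{Adjoining exponentials, limits and colimits}\label{sec:free}
We now complete each $\V_\alpha$ freely, and show that the functors
between the completions are fully faithful. In this section,
$\lambda$ and $\mu$ are small uncountable regular cardinals. A
\emph{$\lambda$-ary pretopos} is a Barr-exact category with disjoint,
pullback-stable $\lambda$-small coproducts.

\begin{Defn}
A $D$-category is \emph{$\lambda$-closed} if it is a cartesian closed
$\lambda$-ary pretopos with $\lambda$-small limits and colimits, and
each $(\thg)^{D_V}$ preserves $\lambda$-small colimits. A
\emph{$\lambda$-functor} is a $D$-functor between such categories
which preserves all exponentials and all $\lambda$-small limits and
colimits.
\end{Defn}

\begin{Lemma}\label{lem:free}
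For each small $D$-category $\A$ there is a $D$-functor
$i\colon\A\to\Fr_\lambda\A$, with $\Fr_\lambda\A$ small and
$\lambda$-closed, such that:
\begin{enumerate}[(a)]
\item every $D$-functor from $\A$ to a $\lambda$-closed $D$-category
 equals $Si$ for some $\lambda$-functor $S$;
\item $\lambda$-functors $S,S'$ with $Si=S'i$ are isomorphic;
\item for $\lambda\leqslant\mu$ and $\A$ a $D$-subcategory of a small
 $\B$, there is a $\lambda$-functor
 $J\colon\Fr_\lambda\A\to\Fr_\mu\B$ with $Ji=i|_\A$, and these
 functors compose strictly.
\end{enumerate}
\end{Lemma}
\begin{proof}
Consider categories equipped with a functor $i$ from $\A$ and with
chosen exponentials, equalisers, coequalisers, and products and
coproducts indexed by ordinals below $\lambda$. Require that $i$
preserve finite limits and exponentials by the $D_V$, and that $iD$
make the category $\lambda$-closed. Each requirement says that a
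canonical comparison map, built from fewer than $\lambda$ data subject
to equations, is invertible. So these structures are the models of a
small $\lambda$-ary essentially algebraic theory~\cite[\S3.D]{AR}. Let
$\Fr_\lambda\A$ be the initial model. It is generated by closed terms,
and so is small. Initiality gives (a), on choosing the operations in
the target, and also (c).

For (b), form the category of pairs $(X,\theta\colon SX\cong S'X)$.
Since $S$ and $S'$ preserve the chosen operations up to canonical
isomorphism, these operations lift to this category, and $i$ lifts by
$a\mapsto(ia,1)$. The projection to $\Fr_\lambda\A$ preserves the
operations strictly and reflects isomorphisms, so we have a model. By
initiality the projection has a section, which is an isomorphism
$S\cong S'$.
\end{proof}

We recall some standard facts; see~\cite{Shu}. In a small
$\lambda$-ary pretopos $\K$, the $\lambda$-small jointly epimorphic
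families generate a subcanonical topology, and $y\colon\K\to\Sh(\K)$
preserves limits, exponentials, regular epimorphisms and
$\lambda$-small coproducts. Coequalisers are quotients by equivalence
relations formed using countable unions~\cite[A1.4.19]{Joh}; so $y$
preserves all $\lambda$-small colimits.

\begin{Lemma}\label{lem:sh}
If $\K$ is a small $D$-category, then $\Psh(\K)$ is $\mu$-closed for
all $\mu$. If $\K$ is moreover $\lambda$-closed, the same is true of
$\Sh(\K)$, and sheafification $\mathsf a\colon\Psh(\K)\to\Sh(\K)$ is a
$D$-functor.
\end{Lemma}
\begin{proof}
Both categories are toposes, so only $E=(\thg)^{yD_V}$ needs
attention. On presheaves, $E$ is precomposition with
$(\thg)\times D_V$, and so is cocontinuous. It is therefore the left
Kan extension functor along $R=(\thg)^{D_V}\colon\K\to\K$, with right
adjoint $R^\ast$.

If $\K$ is $\lambda$-closed, $R$ preserves finite limits and covers,
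so $R^\ast$ preserves sheaves. Hence $E$ preserves the class of maps
inverted by $\mathsf a$. It also preserves sheaves, as these form an
exponential ideal. Applying $E$ to the unit $P\to\mathsf aP$ thus
gives $\mathsf aEP\cong E\mathsf aP$. So $\mathsf a$ is a $D$-functor,
and $E$ preserves colimits of sheaves.
\end{proof}

Now let $J\colon\K\to\R$ be a $D$-functor between small
$D$-categories, with $\R$ being $\mu$-closed. We consider two cases:
\begin{enumerate}[(A)]
\item $\Sc=\Psh(\K)$;
\item $J$ is a $\lambda$-functor for some $\lambda\leqslant\mu$, and
 $\Sc=\Sh(\K)$.
\end{enumerate}
In either case, $NX=\R(J\thg,X)$ defines a limit-preserving functor
$N\colon\R\to\Sc$; in case (B), $NX$ is a sheaf because $J$ preserves
finite limits and covers. The \emph{Artin gluing} $\Gl(J)$ is the comma
category of triples $(P\in\Sc,\,X\in\R,\,P\to NX)$. Write
$Q\colon\Gl(J)\to\R$ for the projection, and define
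\[
 \Gamma\colon\K\to\Gl(J),\qquad
 \Gamma k=(yk,\ Jk,\ J\colon yk\to NJk).
\]

\begin{Lemma}\label{lem:glue}
With the structure $\Gamma D$, the category $\Gl(J)$ is $\mu$-closed,
$Q$ is a $\mu$-functor, and the projection to $\Sc$ is a $D$-functor.
Moreover $\Gamma$ is a fully faithful $D$-functor, and in case (B) a
$\lambda$-functor.
\end{Lemma}
\begin{proof}
In $\Gl(J)$, the $\mu$-small limits and colimits are formed
componentwise, so it is a $\mu$-ary pretopos. By the Yoneda lemma,
maps $\Gamma k\to(P,X)$ correspond to elements of $P(k)$; so $\Gamma$
is fully faithful. As for any Artin gluing~\cite{CJ}, exponentials
exist and are given by
\[
 (P',X')^{(P,X)}=
 \bigl(\,P'^{\,P}\times_{(NX')^P}N(X'^{\,X}),\ \ X'^{\,X}\,\bigr).
\]
When $(P,X)=\Gamma k$, the map $N(X'^{\,Jk})\to(NX')^{yk}$ in this
pullback is invertible, since $J$ preserves products. So
exponentiation by $\Gamma k$ is also componentwise. All the remaining
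claims follow from this and Lemma~\ref{lem:sh}.
\end{proof}

\begin{Prop}\label{prop:ff}
The functors $i\colon\A\to\Fr_\lambda\A$ and
$J\colon\Fr_\lambda\A\to\Fr_\mu\B$ of Lemma~\ref{lem:free} are fully
faithful.
\end{Prop}
\begin{proof}
We use twice the fact that, if $S$ is faithful and $SH$ is fully
faithful, then $H$ is fully faithful.

For $i$ we follow Lafont. Form $\Gl(i)$ as in case (A), and write
$\Gamma=Si$ for a $\lambda$-functor $S$. Then $QSi=i$, so that
$QS\cong1$ by Lemma~\ref{lem:free}(b). Thus $S$ is faithful, and so
$i$ is fully faithful.

For $J$, put $\K=\Fr_\lambda\A$ and $\R=\Fr_\mu\B$, and form $\Gl(J)$
as in case (B). We must extend $\Gamma i\colon\A\to\Gl(J)$ to $\B$.
Let $\Phi\colon\B\to\Psh(\K)$ be given by Lemma~\ref{lem:kan} for the
inclusion $\A\to\B$ and for $i\colon\A\to\K$. The assignment
\[
 [\,x\colon X\to ia,\ g\colon a\to b\,]\ \mapsto\ ig\circ Jx
\]
is a map $\Phi b\to N(ib)$, natural in $b$. Its codomain is a sheaf,
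so we obtain a functor
\[
 \Psi\colon\B\to\Gl(J),\qquad
 \Psi b=(\mathsf a\Phi b,\ ib,\ \mathsf a\Phi b\to N(ib)).
\]
On $\A$, the isomorphism $\mathsf a\Phi\cong yi$ identifies $\Psi$ with
$\Gamma i$. After adjusting first components along it, we have
$\Psi|_\A=\Gamma i$ and $Q\Psi=i$. Both components of $\Psi$ preserve
finite limits and exponentials by the $D_V$, the first by
Lemmas~\ref{lem:kan} and~\ref{lem:sh}. These are formed componentwise
in $\Gl(J)$, so $\Psi$ is a $D$-functor.

Write $\Psi=Si$ for a $\mu$-functor $S\colon\R\to\Gl(J)$. As before
$QS\cong1$, so $S$ is faithful. The $\lambda$-functors $SJ$ and
$\Gamma$ satisfy $SJi=\Gamma i$, and hence are isomorphic. So $SJ$ is
fully faithful, and therefore $J$ is too.
\end{proof}

\section{A universal embedding theorem for tangent categories}\label{sec:main}
It remains to assemble the completions of the $\V_\alpha$. Put
$\R_\alpha=\Fr_{\aleph_{\alpha+1}}\V_\alpha$, let $\R$ be the colimit
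of the chain $(\R_\alpha)_{\alpha<\kappa}$ along the functors $J$, and
define $\UU=\R_\lin$.

\begin{Prop}\label{prop:U}
$\R$ is a $D$-category, and there is a fully faithful $D$-functor
$\V\to\R$. The tangent category $\UU$ is legitimate, representable,
complete and cocomplete.
\end{Prop}
\begin{proof}
By Proposition~\ref{prop:ff}, each $\R_\alpha\to\R$ is fully faithful,
and so $\R$ is legitimate. These functors preserve exponentials and
$\aleph_{\alpha+1}$-small limits and colimits, since a universal
property can be tested against any given object inside a later
$\R_\beta$. Every small diagram in $\R$ comes from an
$\aleph_{\alpha+1}$-small diagram in some $\R_\alpha$. Hence $\R$ is a
complete, cocomplete, cartesian closed $D$-category in which each
$(\thg)^{D_V}$ preserves small colimits. Finite limits commute with
colimits of $\omega$-chains in $\R$, because they do so in each
$\Sh(\R_\alpha)$. The functors $i$ induce the required $\V\to\R$.

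By Lemma~\ref{lem:lin}, $\UU$ is representable and complete. To see
that it is cocomplete, we show that it is reflective in $\R$, by a
standard iteration (cf.~\cite{Kel}). Each of the countably many
tangent limits $V=\lim V_k$ of $\W$ gives a map
$w\colon S=\colim D_{V_k}\to D_V$, and $Y$ is linear just when every
$Y^w$ is invertible. Given $Y\in\R$, let $\eta\colon Y\to Y'$ be
universal among maps equipped with, for each $w$, a map
\[
 k_w\colon Y^S\to Y'^{\,D_V}\qquad\text{such that}\qquad
 k_w\circ Y^w=\eta^{D_V}\quad\text{and}\quad Y'^{\,w}\circ k_w=\eta^S.
\]
On transposing $k_w$ to a map $Y^S\times D_V\to Y'$, we see that $Y'$
exists as a countable colimit. Any $f\colon Y\to Z$ with $Z$ linear
extends uniquely along $\eta$, since the corresponding equations have
the unique solution $(Z^w)^{-1}f^S$.

Let $Y_\omega$ be the colimit of $Y\to Y'\to Y''\to\cdots$. This
colimit is preserved by $(\thg)^{D_V}$, and also by $(\thg)^S$, which
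is a finite limit of such functors. By the displayed equations, the
maps $k_w$ at the successive stages induce an inverse to $Y_\omega^w$.
So $Y_\omega$ is linear, and is the reflection of $Y$.
\end{proof}

\begin{Thm}\label{thm:main}
There is a legitimate, complete and cocomplete representable tangent
category $\UU$ such that the following are equivalent for every
legitimate tangent category $\C$:
\begin{enumerate}[(i)]
\item $\C$ has a full embedding into $\UU$;
\item $\C$ has a faithful tangent functor to some locally small
 tangent category with finite limits;
\item there is a faithful functor $G$, preserving tangent limits, from
 $\C$ to some locally small category with finite limits.
\end{enumerate}
Given $G$ as in (iii), the embedding can be chosen to preserve each
finite limit that is preserved by all the functors $V\ast(\thg)$ and
$G(V\ast\thg)$.
\end{Thm}
\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii). Given (iii),
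Propositions~\ref{prop:D}, \ref{prop:univ} and~\ref{prop:U} and
Lemma~\ref{lem:lin} provide full embeddings
\[
 \C\to\K_\lin\to\V_\lin\to\R_\lin=\UU.
\]
The first preserves the stated limits, and the others preserve all
finite limits.
\end{proof}

\begin{Cor}\label{cor:main}
Let $\C$ be a legitimate tangent category which is small, or has a
small generating set, or has finite limits. Then $\C$ has a full
embedding into $\UU$ preserving every finite limit that is preserved
by all the functors $V\ast(\thg)$.
\end{Cor}
\begin{proof}
If $(g_j)_{j\in I}$ generates $\C$, take
$G=(\C(g_j,\thg))_j\colon\C\to\Set^I$. If $\C$ has finite limits, take
$G$ to be the identity.
\end{proof}

In particular, the tangent category of all schemes embeds fully into
$\UU$ by a functor preserving finite limits, as does each of Garner's
categories $[\C^\op,\E]$.

\begin{Rk}\label{rk:big}
Any legitimate category with the trivial tangent structure satisfies
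(iii): take for $G$ its inclusion into its free completion under small
limits. Some such categories have no faithful functor to
$\Set$~\cite{Fre}. So no category with the property of $\UU$ can have
a small generating set.
\end{Rk}

\section{A tangent category with no embedding}\label{sec:counter}
We now show that some hypothesis on $\C$ is needed, even if the target
may depend on $\C$ and need not have finite limits. The idea is as
follows. Cartesian closure supplies an object mapping to $T^2a$, on
which the two projections to $Ta$ agree. Tangent vectors whose base
points differ in $\C$ may acquire a common base point on this object,
and can then be paired. We arrange for this to create $\kappa$
distinct parallel maps.

Call a map between real vector spaces, of any dimension, \emph{smooth}
if it sends each finite-dimensional subspace smoothly into a
finite-dimensional subspace. These maps form a tangent category under
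the usual formulae, with $V\ast E=V_\RR\otimes E$, where
$V_\RR=V\otimes_\NN\RR$. An \emph{algebra map} will mean an
$\RR$-algebra homomorphism $V_\RR\to V'_\RR$ with $V,V'\in\W$. It is
\emph{trivial} if it factors through the augmentation
$\varepsilon\colon V_\RR\to\RR$. Put $P=W_\RR\times\RR\times\RR$.

\begin{Defn}
A smooth map
\[
 f=(\varphi,f_1,f_2)\colon V_\RR\to
 V'\ast P=(V'\otimes W)_\RR\times V'_\RR\times V'_\RR
\]
is \emph{admissible} if $\varphi$ is an algebra map and, on writing
$\bar\varphi=(\varepsilon\otimes1)\varphi\colon V_\RR\to W_\RR$:
\begin{enumerate}[(i)]
\item $f_1$ vanishes on a neighbourhood of the image of each algebra
 map $\chi$ into $V_\RR$ for which $\bar\varphi\chi$ is trivial;
\item $f_2=0$ unless $\bar\varphi$ is trivial.
\end{enumerate}
\end{Defn}

\begin{Lemma}\label{lem:adm}
If $f$ is admissible, then $f_1=0$ or $f_2=0$; moreover $f\psi$,
$(\psi\otimes P)f$ and $U\ast f$ are admissible, for all composable
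algebra maps $\psi$ and all $U\in\W$. Conversely, a smooth map $f$ is
admissible if each $(\psi_k\otimes P)f$ is so, for some finite,
jointly injective family of algebra maps $\psi_k$.
\end{Lemma}
\begin{proof}
If $f_2\neq0$, then $\bar\varphi$ is trivial, and (i) with $\chi=1$
gives $f_1=0$. Precomposition replaces $\bar\varphi$ by
$\bar\varphi\psi$; so (ii) is preserved, and (i) for $\chi$ follows
from (i) for $\psi\chi$. Postcomposition does not change
$\bar\varphi$, and preserves the vanishing of $f_1$ and $f_2$.

For $U\ast f$, the map $\bar\varphi$ is replaced by
$\bar\varphi(\varepsilon\otimes1)$, which is trivial just when
$\bar\varphi$ is. This gives (ii). If
$\bar\varphi(\varepsilon\otimes1)\chi$ is trivial, then $f_1$ vanishes
on an open set $O$ containing the image of
$(\varepsilon\otimes1)\chi$. So $U\ast f_1$ vanishes on
$(\varepsilon\otimes1)^{-1}O$, which gives (i).

For the converse, joint injectivity detects both the equations making
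$\varphi$ an algebra map and the vanishing of $f_1$ and $f_2$. In (i)
we intersect finitely many neighbourhoods.
\end{proof}

Take \emph{sorts} $a$, $z$, and $b_j$, $c_j$ for $j<\kappa$, with
underlying spaces
\[
 |c_j|=\RR,\qquad |a|=\textstyle\bigoplus_{j<\kappa}\RR e_j,\qquad
 |b_j|=P,\qquad |z|=\RR.
\]
Let $\pi_j\colon|a|\to\RR$ be the $j$th coordinate. The category $\C$
has an object $Vs$ for each $V\in\W$ and each sort $s$; we write $s$
for $\NN s$. Its maps $Vs\to V's'$ are the following smooth maps
$V\ast|s|\to V'\ast|s'|$, and no others:
\begin{itemize}
\item $Vs\to V's$: the maps $\psi\otimes|s|$ with $\psi$ an algebra
 map, which we denote by $\psi$;
\item $Vc_j\to V'a$: those with image in $V'_\RR\otimes\RR e_j$;
\item $Vc_j\to V'b_i$ and $Vc_j\to V'z$: all smooth maps;
\item $Va\to V'b_i$: the maps $f^i=f\circ(V\ast\pi_i)$ with $f$
 admissible;
\item $Va\to V'z$: the zero map;
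\item $Vb_i\to V'z$: those $h$ with $(U\ast h)f=0$ for all $U\in\W$
 and all admissible $f$ with codomain $(U\otimes V)\ast P$.
\end{itemize}

\begin{Lemma}
$\C$ is a legitimate tangent category with negatives, under the action
$U\ast Vs=(U\otimes V)s$.
\end{Lemma}
\begin{proof}
Each hom-set is parametrised by smooth maps between two fixed
finite-dimensional spaces, and so is small. Each of the six classes is
closed under $U\ast(\thg)$ and under composition on either side with
algebra maps; for the fourth and sixth this uses Lemma~\ref{lem:adm}.
The only other composites to check are those of the form
$Va\to V'b_i\to V''z$, and these are zero by definition. So $\C$ is a
category with an action.

The legs of a tangent limit cone are finitely many jointly injective
algebra maps, and the cone is a limit for smooth maps. A smooth map
into its vertex lies in $\C$ whenever its components do: by
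Lemma~\ref{lem:adm} for the fourth class, and by joint injectivity for
the others. So the cone is a limit in $\C$. Negation is the algebra
map $x\mapsto-x$.
\end{proof}

\begin{Thm}\label{thm:counter}
There is a legitimate tangent category, with negatives and with finite
products preserved by $T$, which has no faithful tangent functor to a
locally small representable tangent category.
\end{Thm}
\begin{proof}
It suffices to show that $\C$ has no such functor. For $\C$ embeds
fully into its free finite-product completion, with the componentwise
action. This completion is a tangent category with negatives: its
hom-sets are the sets $\prod_l\sum_k\C(X_k,Y_l)$, and products and
sums of sets commute with connected limits.

We first name some maps of $\C$. Put $B=W\otimes W$, and write
elements of $B_\RR$ as $v=v_0+v_1x_1+v_2x_2+v_{12}x_1x_2$. Let
$\tau\colon B_\RR\to W_\RR$ be the trivial algebra map, and let
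$\delta$ be the one with $x_1\mapsto x$ and $x_2\mapsto-x$. Choose a
smooth $\rho\colon\RR\to\RR$ which vanishes near $0$ and has
$\rho(1)=1$. Define $t_1,t_2\colon B_\RR\to W\ast P$ and
$u\colon W_\RR\to P$ by
\[
 t_1(v)=(1\otimes\delta v,\ \rho(v_1)x,\ 0),\qquad
 t_2(v)=(1\otimes\tau v,\ 0,\ x),\qquad u(w)=(w,0,0).
\]
Clearly $t_2$ and $u$ are admissible. For $t_1$, suppose that
$\delta\chi$ is trivial, and let $v$ be the image under $\chi$ of a
generator. From $v^2=0$ we get $v_0=0$ and $v_1v_2=0$, and from
$\delta v=0$ we get $v_1=v_2$. So the image of $\chi$ lies in
$\RR+\RR x_1x_2$, near which $\rho(v_1)$ vanishes. Thus we have maps
$t_1^i,t_2^i\colon Ba\to Wb_i$ in $\C$, and they satisfy
\begin{equation}\label{eq:base}
 p\,t_1^i=u^i\delta\qquad\text{and}\qquad p\,t_2^i=u^i\tau.
\end{equation}

Let $\omega\colon W_2\ast P\to\RR$ send $(w,y_1,y_2)$ to the product
of the $x_1$-coefficient of $y_1$ and the $x_2$-coefficient of $y_2$.
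Then $U\ast\omega$ is the corresponding product in $U_\RR$. Admissible
maps have $f_1=0$ or $f_2=0$, so $\omega$ is a map $W_2b_i\to z$ of
$\C$. Lastly, let $\theta\colon W\to B\otimes W$ in $\W$ be given by
$x\mapsto(x_1+x_2)x_3$, let $g_j\colon Wc_j\to a$ be
$r_0+r_1x\mapsto r_1e_j$, and put
\[
 k_j=(B\ast g_j)\,\theta\colon Wc_j\to Ba,\qquad\text{so that}\quad
 k_j(r_0+r_1x)=r_1(x_1+x_2)\otimes e_j.
\]
Since $\delta k_j=\tau k_j$, equations~\eqref{eq:base} allow us to
pair $t_1^ik_j$ with $t_2^ik_j$, and we find that
\begin{equation}\label{eq:kron}
 \omega\langle t_1^ik_j,t_2^ik_j\rangle(r_0+r_1x)=
 \begin{cases}\rho(r_1)&\text{if }i=j,\\0&\text{if }i\neq j.\end{cases}
\end{equation}

Now let $F\colon\C\to\K$ be a faithful tangent functor with $\K$
representable. Identify $F(Vs)$ with $(Fs)^{D_V}$, and write $D$ for
$D_W$. Let $\sigma\colon D_B\to D^D$ be the transpose of
$D_\theta\colon D_B\times D\to D$, and put
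\[
 X=(Fa)^{(D^D)},\qquad \xi=(Fa)^\sigma\colon X\to F(Ba).
\]
Let $q,q'\colon B\to W_2$ in $\W$ send $(x_1,x_2)$ to $(x_1,x_2)$ and
to $(x_1+x_2,0)$ respectively. Then
$(q\otimes W)\theta=(q'\otimes W)\theta$, so that
$\sigma D_q=\sigma D_{q'}$ and $Fq\circ\xi=Fq'\circ\xi$. Following $q$
and $q'$ by the algebra map $x_1\mapsto x$, $x_2\mapsto-x$ gives
$\delta$ and $\tau$. Hence $F\delta\circ\xi=F\tau\circ\xi$. As $F$
preserves the pullback $W_2b_i$, we may use~\eqref{eq:base} to form
\[
 h_i=F\omega\circ\langle Ft_1^i\circ\xi,\ Ft_2^i\circ\xi\rangle
 \colon X\to Fz\qquad(i<\kappa).
\]
In the internal language of $\K$, the map $Fk_j$ sends $v\in(Fc_j)^D$
to $\lambda d.\,Fg_j(v\circ\sigma(d))$. So $Fk_j=\xi m_j$, where
$m_j\colon(Fc_j)^D\to X$ sends $v$ to $\lambda f.\,Fg_j(v\circ f)$.
Therefore $h_im_j$ is the image under $F$ of the map~\eqref{eq:kron}.
As $F$ is faithful, $h_im_j\neq h_jm_j$ whenever $i\neq j$. So the
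$h_i$ are pairwise distinct, and $\K(X,Fz)$ is not small.
\end{proof}

Thus finite limits cannot be replaced by finite products in
Corollary~\ref{cor:main}.

\section{An explicit universal category}\label{sec:graphs}
By Remark~\ref{rk:big}, the category $\UU$ cannot be locally
presentable. We end by showing that, for the tangent categories
covered by Garner's theorem, a much simpler target suffices. This
section does not depend on
Sections~\ref{sec:amal}--\ref{sec:counter}. For $P\colon\W\to\Set$,
put $P^+=P(W\otimes\thg)$. The maps $\NN\to W\to\NN$ induce
$e\colon P\to P^+$ and a retraction $p$ of it.

\begin{Defn}
A \emph{tangent graph} $X$ consists of $X_0,X_1\in\E$ and natural maps
$s\colon X_1\to X_0$ and $t\colon X_1\to X_0^+$. A morphism is a pair
of natural maps commuting with $s$ and $t$. We write $\TG$ for the
resulting category, on which $\W$ acts by shifting all the data.
\end{Defn}

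\begin{Prop}
$\TG$ is a locally finitely presentable representable tangent
category.
\end{Prop}
\begin{proof}
It is the category of models of a finite-limit sketch, and so is
locally finitely presentable. If we allow $X_0$ and $X_1$ to be
arbitrary functors $\W\to\Set$, we obtain a presheaf category. In it,
let $D_V$ have both components $\W(V,\thg)$, with $s=1$ and $t=e$.
Then $D$ preserves finite products. Under~\eqref{eq:shift}, a pair of
maps from the components of $Z\times D_V$ to those of $X$ commutes
with $s$ and $t$ just when the corresponding pair from $Z$ to
$V\ast X$ does. So $X^{D_V}\cong V\ast X$. The linear objects are thus
exactly the tangent graphs, among them the $D_V$, and
Lemma~\ref{lem:lin} applies.
\end{proof}

Call a tangent category $\C$ \emph{accessible} if both its underlying
category and $T$ are accessible. For $c,X\in\C$, put
$X_c=\C(c,\thg\ast X)\in\E$. The following is a form of Garner's
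description of his embedding by tangent
modules~\cite[Section~6]{Gar}.

\begin{Lemma}\label{lem:nerve}
Let $\C$ be small or accessible. There is a small full subcategory
$\A$, closed under the action, such that maps $X\to Y$ in $\C$
correspond by composition to those families
$(\alpha_c\colon X_c\to Y_c)_{c\in\A}$ which are natural in $c$ and
commute with the maps $T\colon X_c\to X_{Tc}^+$.
\end{Lemma}
\begin{proof}
We choose $\A$ to be dense, and such that for all $X$ and $V$ the maps
$V\ast g$, for $g\colon c\to X$ with $c\in\A$, are jointly epimorphic.
If $\C$ is small, $\A=\C$ will do. Otherwise, choose $\lambda$ so that
$\C$ is $\lambda$-accessible and $T$ preserves $\lambda$-filtered
colimits. Each $T_n$ then preserves them too, as one sees by mapping
in from $\lambda$-presentable objects; hence so does each
$V\ast(\thg)$. We take for $\A$ the closure under the action of a
representative set of $\lambda$-presentable objects.

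Let $\alpha$ be a family as in the statement. The map $T_ng$ is
determined by the equations $\pi_k\circ T_ng=Tg\circ\pi_k$. So
$\alpha$ commutes with each $T_n$, and hence with each $V\ast(\thg)$.
By density, the component of $\alpha$ at $V$ is composition with a
unique $f_V\colon V\ast X\to V\ast Y$. For $g\colon c\to X$ we have
\[
 f_V\circ(V\ast g)=\alpha(V\ast g)=V\ast\alpha(g)
 =(V\ast f_\NN)\circ(V\ast g).
\]
So $f_V=V\ast f_\NN$, and $\alpha$ is induced by $f_\NN$ and by no
other map.
\end{proof}

It remains to encode the many sorts $X_c$ in a single graph. For this
we use the theorem of Hedrl\'in and Pultr~\cite{HP} (see
also~\cite{PT}) that there are arbitrarily large \emph{rigid}
undirected graphs: sets $\Omega_0$ with a symmetric irreflexive
relation $\Omega_1$ whose only endomorphism is the identity. An
infinite rigid graph has no isolated vertex, since this could be sent
elsewhere. It has at most one vertex adjacent to all the others, since
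two such could be exchanged.

\begin{Thm}\label{thm:graphs}
Every small tangent category, and every accessible tangent category,
has a full embedding into $\TG$.
\end{Thm}
\begin{proof}
Take $\A$ as in Lemma~\ref{lem:nerve}. The conditions there say that
$\alpha$ commutes with a small set of \emph{operations}
$o\colon X_c\to X_d^+$, namely the maps $T$, and the precomposition
maps $X_c\to X_d$ followed by the monomorphism $e$. Form a quiver
$\Lambda$ with two vertices $c,c'$ for each $c\in\A$ and one vertex
for each operation. Its arrows are $c\to c'$ for each $c$, and
$o\to c$ and $o\to d'$ for each operation $o\colon X_c\to X_d^+$. It
has no directed cycles and no parallel arrows.

Put $X_{c'}=X_c$, and $X_o=X_c$ for $o$ as above. To each arrow
$\gamma\colon\sigma\to\tau$ of $\Lambda$ assign a map
$X_\gamma\colon X_\sigma\to X_\tau^+$, namely $o$ for $o\to d'$ and
$e$ otherwise. Then maps $X\to Y$ in $\C$ correspond to families
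$h_\sigma\colon X_\sigma\to Y_\sigma$ commuting with the maps assigned
to all the arrows $\gamma$.

Choose an infinite rigid graph $\Omega$ with more vertices than
$\Lambda$. Identify the vertices of $\Lambda$ with distinct vertices
of $\Omega$, none of them adjacent to all the others. Regarding sets
as constant functors, define $HX$ by
\[
 (HX)_0=\Omega_0+\sum_\sigma X_\sigma,\qquad
 (HX)_1=\Omega_1+\sum_\sigma\ \sum_{k\in\Omega_0\setminus\{\sigma\}}X_\sigma
 +\sum_{\gamma\colon\sigma\to\tau}X_\sigma.
\]
These lie in $\E$, because tangent limits are connected. Elements of
$\Omega_1$ have their given source and target. An element $x$ of the
summand $(\sigma,k)$ has source $k$ and target $e(x)\in X_\sigma^+$.
An element $x$ of the summand $\gamma$ has source $x\in X_\sigma$ and
target $X_\gamma(x)$. Shifts preserve sums and fix constant functors,
and $(V\ast X)_c=V\ast X_c$ compatibly with the operations. So
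$H\colon\C\to\TG$ is a tangent functor, and it is faithful.

For fullness, let $h\colon HX\to HY$. Evaluating at $\NN$ gives a map
of ordinary directed graphs, with source and target maps $s$ and $pt$.
In these graphs, the vertices on directed cycles are exactly those of
$\Omega_0$. So $h$ restricts to an endomorphism of $\Omega$, which is
the identity.

Next, the vertices receiving an edge from every
$k\in\Omega_0\setminus\{\sigma\}$ are exactly those of the summand
$\sigma$. Indeed, such a vertex in $\Omega_0$ would have to be
$\sigma$, by irreflexivity, and would then be adjacent to all the
others; while vertices of a summand $\tau\neq\sigma$ receive no edge
from $\tau\in\Omega_0$. So $h$ maps $X_\sigma(\NN)$ into
$Y_\sigma(\NN)$. Since $\NN$ is terminal in $\W$, naturality shows
that $h_0$ restricts to maps $h_\sigma\colon X_\sigma\to Y_\sigma$.

The summand containing an edge is determined by the endpoints of that
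edge, so $h_1$ preserves summands too. On the summand $(\sigma,k)$ it
equals $h_\sigma$, because it commutes with $t$ and $e$ is monic. On
the summand $\gamma\colon\sigma\to\tau$ it equals $h_\sigma$, because
it commutes with $s$; and commuting with $t$ then says that
$Y_\gamma h_\sigma=h_\tau^+X_\gamma$. So the $h_\sigma$ come from a
map $f\colon X\to Y$, and $h=Hf$.
\end{proof}

Since $\TG$ is itself an accessible tangent category, it is universal
among these.

\begin{Rk}
Ordinary graphs in $\E$ would not suffice, and nor would diagrams in
$\E$ of any other ordinary shape, with the pointwise action. Each such
diagram $X$ has an endomorphism $X\to X(\NN)\to X$. If this is the
identity, then $p\colon TX\to X$ is invertible. But $\NN\in\W$ has
only the identity endomorphism, while $p\colon W\to\NN$ is not
invertible. So $\W$ itself would have no full embedding.
\end{Rk}

\end{document}
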